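\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Distances between arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the \emph{agreement} of two groups of order $n$ be the largest proportion of cells in which their multiplication tables can be made to coincide. We prove, with quasipolynomial bounds, that the agreement is bounded away from zero if and only if the groups have sections of order comparable to $n$ that differ by boundedly many carries. If one of the groups has no proper subgroup of small index and no small nontrivial normal subgroup, then, up to an error $o(1)$, the agreement has exact order $d^{-1/2}(3/4)^{d/2}$, where $d$ is the number of carries. The distance from such a group to the closest non-isomorphic group is either at most $n^2/4$ or at least $(1-o(1))n^2$.
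\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be groups of order $n$. A bijection $f:G\to H$ lays the multiplication table of $G$ over that of $H$. Minimizing over all bijections, let
\begin{align*}
 \dist(G,H)&=\min_f|\{(x,y)\in G\times G;\;f(xy)\ne f(x)f(y)\}|,\\
 \agr(G,H)&=1-\dist(G,H)/n^2
\end{align*}
be the \emph{distance} and the \emph{agreement} of the two groups. Let
\[
 \delta_{\not\cong}(G)=\min\{\dist(G,H);\;|H|=n,\ H\not\cong G\},
\]
where $\min\emptyset=\infty$.

This paper deals with the following problem: \emph{Given two groups of the same order, read off their distance from their algebraic structure.} We show that three operations account for all significant agreement between group tables: passing to a subgroup of small index, factoring out a small normal subgroup, and changing a few carries. The last operation is the one that turns $C_{p^2}$ into $C_p\times C_p$.

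\subsection{The context}

Vojt\v{e}chovsk\'y and Wanless \cite{VW}, completing work of Dr\'apal \cite{Dr1}, found the group tables closest to any given group table. For $n>21$ these are all isomorphic copies of the given group. Distances between different isomorphism types are much less understood, and the determination of $\delta_{\not\cong}(G)$ is singled out in \cite{VW} as a hard problem.

Dr\'apal proved that $\delta_{\not\cong}(G)\ge n^2/9$ for all groups \cite{Dr1} and that $\delta_{\not\cong}(G)\ge n^2/4$ for $2$-groups \cite{Dr2}. His cyclic and dihedral constructions \cite{Dr3} produce tables at distance $n^2/4$. Ivanyos, Le Gall and Yoshida \cite{ILY} derived the optimal general bound $2n^2/9$ from the homomorphism test of \cite{BCLR}, and Diaconis, Shao and Soundararajan \cite{DSS} applied the same test to carries in group extensions. These results concern agreement at least $3/4$. We know of no published description of the pairs of groups with agreement at least $1/2$, let alone at least $\varepsilon$.

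Maps that satisfy $f(xy)=f(x)f(y)$ with a small probability are well understood for abelian groups, see \cite{Sam,San,GGMT}, and there are results for particular nonabelian families \cite{MR}. For general groups, the theorem of Breuillard, Green and Tao \cite{BGT} places a positive proportion of the graph of $f$ in a coset of a finite-by-nilpotent group, with an ineffective bound. To obtain a condition that is also sufficient for large agreement, we have to exclude the nonabelian nilpotent case.

Along the way we need Bogolyubov's lemma for arbitrary finite groups. Conant \cite{Co} proved it without explicit bounds, and strong bounds are known for abelian \cite{San}, alternating \cite{KL} and special linear groups \cite{EKL}. We include a proof of the quantitative form that we use, following the outline of \cite{San}.

\subsection{The content}

The results are collected in Section \ref{Sc:Main}. Section \ref{Sc:Tools} contains the theorems we quote from additive combinatorics and three algebraic lemmas. Dense subsets of finite groups are treated in Section \ref{Sc:Dense}.

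In Section \ref{Sc:Hom} we find a finite-by-abelian structure in the graph of any approximate homomorphism. We first make the errors of the map central, then remove them by averaging real cocycles, and finally show that the remaining commutators vanish. This yields the upper bound in the main result, Theorem \ref{Th:Main}.

That argument captures only a small part of the graph. To obtain the sharp estimate of Theorem \ref{Th:Sharp}, we show in Section \ref{Sc:Sharp} that an extremal part of the graph lies almost entirely in one progression, where rearrangement inequalities apply. Simple groups are handled separately in Section \ref{Sc:Simple}. Finally, Section \ref{Sc:Constructions} gives the constructions behind all lower bounds on agreement, and two examples that limit possible improvements.

\section{Main result}\label{Sc:Main}

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and $X'$ is the derived subgroup of a group $X$. A \emph{section} is a quotient of a subgroup.

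We say that finite groups $X$, $Y$ \emph{differ by $d$ carries} if there is a group $E$ with normal subgroups $T$, $Z_1$, $Z_2$ such that $T$ is finite and
\begin{equation}\label{Eq:Carries}
 E/T\cong\Z^d,\qquad T\cap Z_1=T\cap Z_2=1,\qquad E/Z_1\cong X,\qquad E/Z_2\cong Y.
\end{equation}
Then $[E,Z_i]\le T\cap Z_i=1$, so $Z_i$ is central, and $Z_i\cong\Z^d$. In other words, $X$ and $Y$ are built from the same group $T$ and from $d$ further generators, with the same action on $T$ and the same commutators. Only the $d$ relations that make these generators wrap around are different. In particular, $X'\cong E'\cong Y'$. The case $d=0$ is isomorphism, and Dr\'apal's cyclic construction is an instance of $d=1$.

For groups $G$, $H$ of order $n$, let $\kappa(G,H)$ be the least value of $d+\log_2q$ such that $G$ and $H$ have sections of order at least $n/q$ that differ by $d$ carries.

\begin{theorem}\label{Th:Main}
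Let $G$, $H$ be finite groups of the same order, and let $\varepsilon=\agr(G,H)$. Then
\[
 \tfrac1{10}\log_2(1/\varepsilon)\le\kappa(G,H)\le C\log^{72}(2/\varepsilon).
\]
\end{theorem}

If $G$ has exponent $r\ge2$, then the group $T$ of \eqref{Eq:Carries} has index at most $r^d$ in $X$. So $G$ and $H$ have \emph{isomorphic} sections of order at least $n/r^{\kappa(G,H)}$.

We can be much more precise when there are no large proper sections. For $G\ne1$, let $m(G)$ be the least number that is the index of a proper subgroup or the order of a nontrivial normal subgroup of $G$. It is at least the smallest prime divisor of $n$. Let $d(G,H)$ be the least $d$ such that $G$ and $H$ themselves differ by $d$ carries, or $\infty$ if there is no such $d$. For example, $d((C_{p^2})^d,(C_p)^{2d})=d$. Put
\[
 \beta_d=d^{-1/2}(3/4)^{d/2}\quad(d\ge1),\qquad\beta_\infty=0.
\]

\begin{theorem}\label{Th:Sharp}
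Let $G$, $H$ be non-isomorphic groups of order $n$, and let $d=d(G,H)$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $m_0=m_0(\eta)$ such that $m(G)\ge m_0$ implies
\[
 c\beta_d-\eta\le\agr(G,H)\le C\beta_d+\eta.
\]
\item[(ii)] If $d=1$ then $\agr(G,H)\ge3/4$. If $d=\infty$ then $\agr(G,H)\le2\exp(-c\log^{1/72}m(G))$.
\item[(iii)] If $G$ differs by one carry from some non-isomorphic group of order $n$, then $\delta_{\not\cong}(G)\le n^2/4$. Otherwise
\[
 \delta_{\not\cong}(G)\ge\bigl(1-2\exp(-c\log^{1/72}m(G))\bigr)n^2.
\]
\end{enumerate}
\end{theorem}

\subsection{Additional results}

For a nonabelian simple group, $m(G)$ is the minimal degree of a faithful permutation representation, and we get polynomial bounds on both sides.

\begin{theorem}\label{Th:Simple}
If $G$ is a nonabelian simple group of order $n$, then
\[
 m(G)^{-1}\le1-\delta_{\not\cong}(G)/n^2\le Cm(G)^{-c}.
\]
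\end{theorem}

Let $T$ be a finite subgroup of some group, and let $\gamma_1,\dots,\gamma_d$ normalize $T$ and commute with each other modulo $T$. Write $\gamma^a=\gamma_1^{a_1}\cdots\gamma_d^{a_d}$ for $a\in\Z^d$. Given positive integers $N_1,\dots,N_d$, the union of the cosets $\gamma^aT$ with $|a_j|\le N_j$ is a \emph{coset progression of rank $d$}. The next theorem does not require $f$ to be a bijection.

\begin{theorem}\label{Th:Hom}
Let $G$ be a group of order $n$, let $H$ be any group, and let $f:G\to H$ satisfy $f(xy)=f(x)f(y)$ for at least $\varepsilon n^2$ pairs $(x,y)$, where $\varepsilon>0$. Put $L=\log(2/\varepsilon)$. Then $G\times H$ contains a coset progression of rank at most $CL^6$ and size at most $e^{CL}n$, some left translate of which contains at least $\exp(-CL^{72})n$ points of the graph of $f$.
\end{theorem}

We have not determined the best exponents. By Subsection \ref{Ss:Examples}, the number $72$ cannot be replaced by $1$ in Theorem \ref{Th:Main}, nor by anything less than $2$ in Theorem \ref{Th:Hom}.

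\section{Structural tools}\label{Sc:Tools}

Let $\mu_X$ be the uniform probability measure on a finite set $X$, and let $\|x\|$ be the distance from $x\in\R/\Z$ to $0$. A subset of a group is \emph{symmetric} if it contains $1$ and is closed under inverses. A finite symmetric set $A$ is a \emph{$K$-approximate subgroup} if $A^2$ is covered by $K$ left translates of $A$. The projections of $G\times H$ are $\pi_1$ and $\pi_2$.

Let $t(F_1,F_2,F_3)$ be the number of solutions of $x_1x_2x_3=1$ with $x_i\in F_i$. It is invariant under cyclic permutations of the three sets, and
\begin{equation}\label{Eq:Trivial}
 t(F_1,F_2,F_3)\le\min_{i\ne j}|F_i||F_j|\le(|F_1||F_2||F_3|)^{2/3}.
\end{equation}

The first of the next two results is the noncommutative Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{Tao}. (By the Cauchy--Schwarz inequality, our hypothesis makes the multiplicative energy of $F_1$, $F_2$ at least $\varepsilon^2n^3$.) The second follows from \cite[Theorem 1.1]{San}.

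\begin{theorem}[Tao]\label{Th:BSG}
Let $F_1$, $F_2$, $F_3$ be subsets of a group, each of size at most $n$, with $t(F_1,F_2,F_3)\ge\varepsilon n^2$. Then for some integer $2\le K\le(2/\varepsilon)^C$ there are a $K$-approximate subgroup $A$ and an element $x$ such that $|A|\le Kn$ and $|F_1\cap xA|\ge n/K$.
\end{theorem}

\begin{theorem}[Sanders]\label{Th:Sanders}
If $A$ is a $K$-approximate subgroup of an abelian group, $K\ge2$, then $A^4$ contains a coset progression of rank at most $C\log^6K$ and size at least $\exp(-C\log^7K)|A|$.
\end{theorem}

We use the almost periodicity lemma of Croot and Sisask \cite{CS} as in \cite[Section 4]{San}.

\begin{lemma}\label{Lm:CS}
Let $A$, $B$ be finite nonempty subsets of a group with $|BA|,|A^{-1}A|\le K|A|$, where $K\ge2$, and let $0<\eta<1$. Put
\[
 w=\mu_A*1_{A^{-1}A},\qquad\phi(g)=\frac1{|A|}\sum_{a\in A}w(ga),\qquad
 X=\{x;\;|\phi(xg)-\phi(g)|\le\eta\text{ for all }g\}.
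\]
Then $\phi(1)=1$, the support of $\phi$ lies in $(AA^{-1})^2$, the set $X$ is symmetric, and $|X|\ge\exp(-C\eta^{-2}\log^2K)|B|$. Moreover, $X^k\subseteq(AA^{-1})^2$ whenever $k\eta<1$.
\end{lemma}
\begin{proof}
Only the bound on $|X|$ is not immediate. Let $p=2+\log K$. The Croot--Sisask lemma gives at least $(2K)^{-Cp/\eta^2}|B|$ elements $x$ with $\|w(x\,\cdot)-w\|_p\le(\eta/e)|A^{-1}A|^{1/p}$. They all lie in $X$, by H\"older's inequality and $K^{1/p}\le e$.
\end{proof}

\begin{lemma}\label{Lm:Sections}
Let $|G|=|H|=n$, and let $P\subseteq G\times H$ be a coset progression of rank $d$ with $|P|\le Qn$ and $|\pi_1(P)|,|\pi_2(P)|\ge n/Q$. Put $\Gamma=\langle P\rangle$. Then $\pi_1(\Gamma)$ and $\pi_2(\Gamma)$ have quotients of order at least $n/Q^3$ that differ by $d$ carries.
\end{lemma}
\begin{proof}
Let $P$ be given by $T$ and $\gamma_1,\dots,\gamma_d$. The groups $T_1=T\cap\ker\pi_2$ and $T_2=T\cap\ker\pi_1$ are normal in $\Gamma$. From $|T_1||\pi_2(P)|\le|P|$ we get $|T_1|\le Q^2$, and likewise $|T_2|\le Q^2$. Hence $X_i=\pi_i(\Gamma)/\pi_i(T_i)$ has order at least $n/Q^3$. The group $\overline\Gamma=\Gamma/T_1T_2$ maps onto $X_1$ and onto $X_2$, and both maps are injective on $\overline T=T/T_1T_2$. So
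\[
 E=\{(g,a)\in\overline\Gamma\times\Z^d;\;g\in\gamma^a\overline T\}
\]
satisfies \eqref{Eq:Carries}, with the finite subgroup $\overline T\times0$ and the kernels of $E\to\overline\Gamma\to X_i$.
\end{proof}

\begin{lemma}\label{Lm:Whole}
Let $|G|=|H|=n>1$. If sections $X$ of $G$ and $Y$ of $H$ have order greater than $n/m(G)$ and differ by $d$ carries, then $X=G$ and $Y=H$.
\end{lemma}
\begin{proof}
If $X=G_0/G_1$ then $[G:G_0]\,|G_1|<m(G)$, which gives first $G_0=G$ and then $G_1=1$. The integer $k=n/|Y|$ is less than $m(G)$. Since $G'\cong Y'$, we have $|G/G'|=k|Y/Y'|$. So $G$ has a subgroup of index $k$, and $k=1$.
\end{proof}

\begin{lemma}\label{Lm:Chain}
Two groups of order $n$ that differ by $d$ carries are joined by a chain of groups of order $n$ in which consecutive terms differ by one carry.
\end{lemma}
\begin{proof}
In \eqref{Eq:Carries} we have $Z(E)\cong\Z^d\times T_0$ with $T_0$ finite. A torsion-free subgroup $Z\le Z(E)$ of rank $d$ has a basis $(r_j,t_j)$, $1\le j\le d$, and $|E/Z|$ is a fixed multiple of $|\det(r_1,\dots,r_d)|$. Suppose we change one basis element and keep the determinant. Then the old and the new quotient differ by one carry, as we see by factoring the other $d-1$ basis elements out of $E$.

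It remains to bring $Z_1$ and $Z_2$ to a common form by such moves. Choose a basis with a triangular matrix $(r_j)$, and clear the off-diagonal entries and the $t_j$ one row at a time. Two rows $(a,0)$, $(0,b)$ can be changed to $(a,0)$, $(1,b)$. These generate the same group as $(0,ab)$, $(1,b)$, which can be changed to $(0,ab)$, $(1,0)$. We thus reach the diagonal matrix with entries $1,\dots,1,|\det|$.
\end{proof}

\section{Dense subsets of finite groups}\label{Sc:Dense}The classification of finite simple groups is used only in the next lemma.

\begin{lemma}\label{Lm:Class}
If a nonabelian finite simple group $S$ embeds in $\mathrm{PGL}_d(\mathbb C)$, then some element of $S\setminus\{1\}$ has at most $d^C$ images under $\mathrm{Aut}(S)$.
\end{lemma}
\begin{proof}
As $d\ge2$, we may ignore finitely many groups. If $S=A_k$ then $k-1\le d^2$, because $\mathrm{PGL}_d(\mathbb C)\le\mathrm{GL}_{d^2}(\mathbb C)$, and a $3$-cycle will do. If $S$ is of Lie type, of untwisted rank $r$ over $\mathbb F_q$, then $d\ge q^{cr}$ by \cite{LS}. For $r\le8$ we have $|S|\le q^C$. For $r>8$ the group is classical, and a long root element is represented by a matrix $g$ such that $g-1$ has rank at most $2$. There are at most $q^{Cr}$ such matrices, and $|\mathrm{Out}(S)|\le q^{Cr}$.
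\end{proof}

\begin{lemma}\label{Lm:Line}
In an irreducible complex representation of degree $d$ of a finite group $G$, some line is invariant under a subgroup of index at most $\exp(C\log^2d)$.
\end{lemma}
\begin{proof}
It suffices to find, for $d>1$, a subgroup of index at most $d^C$ that acts reducibly. Indeed, that subgroup has an irreducible constituent of degree at most $d/2$, and we repeat the step at most $\log_2d$ times. We may assume that $G$ consists of unitary matrices.

If a normal subgroup has more than one homogeneous component, take the stabilizer of a component. By Clifford's theorem its index is at most $d$. Otherwise every abelian normal subgroup lies in the group $Z$ of scalar matrices in $G$. Let $N/Z$ be a minimal normal subgroup of $G/Z$.

Suppose that $N/Z$ is abelian. Since $Z(N)=Z$, each $g\in N\setminus Z$ is conjugate to $\zeta g$ for a scalar $\zeta\ne1$, so $\tr g=0$. Representatives of distinct cosets of $Z$ in $N$ are thus orthogonal for the trace inner product, and $|N/Z|\le d^2$. If $N/Z$ is not abelian, then $N/Z=S^k$ with $S$ nonabelian simple. Here $k\le d^2$, because an elementary abelian group of rank $k$ embeds in $\mathrm{GL}_{d^2}(\mathbb C)$, and Lemma \ref{Lm:Class} applies to one factor.

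In both cases there is $g\in N\setminus Z$ such that $gZ$ has at most $d^C$ conjugates in $G/Z$. A coset of $Z$ contains at most $d$ matrices of a given determinant, so $[G:C_G(g)]\le d^{C+1}$. The group $C_G(g)$ preserves the eigenspaces of $g$.
\end{proof}

For a unitary representation $\rho$ and a function $\nu$, write $\rho(\nu)=\sum_g\nu(g)\rho(g)$.

\begin{lemma}\label{Lm:Gap}
Let $G$ be finite, and let $X\subseteq G$ have density $\sigma>0$. There are a subgroup $M$ of index at most $\exp(C\log^3(2/\sigma))$ and a positive definite probability measure $\nu$ on $X^{-1}X\cap M$ such that $\nu\le\sigma^{-1}\mu_M$, and such that $\rho(\nu)$ has operator norm at most $1/2$ for every irreducible representation $\rho$ of $M$ of degree greater than $1$.
\end{lemma}
\begin{proof}
Let $r=C\log^2(2/\sigma)$, with $C$ as in Lemma \ref{Lm:Line}. For $J\le G$ let $h(J)$ be the Shannon entropy of $\mu_X*\mu_{J'}$, so that $\log|X|\le h(J)\le\log|G|$. Choose $M$ to minimize $h(M)+(8r)^{-1}\log[G:M]$. Comparison with $G$ gives $\log[G:M]\le8r\log(1/\sigma)$.

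If $J\le M$ has index at most $e^r$, then $h(M)-h(J)\le1/8$. This difference is the relative entropy of $\mu_X*\mu_{J'}$ with respect to $\mu_X*\mu_{M'}$. By Pinsker's inequality, $\|\mu_X*(\mu_{J'}-\mu_{M'})\|_1\le1/2$.

Let $X_1,X_2,\dots$ be the nonempty intersections of $X$ with the cosets $gM$, and put
\[
 \nu=\sum_i\frac{|X_i|}{|X|}\,\mu_{X_i^{-1}}*\mu_{X_i}.
\]
This measure is positive definite, and $\nu\le[G:M]/|X|=1/(\sigma|M|)$. The functions $\mu_{X_i}*(\mu_{J'}-\mu_{M'})$ have disjoint supports, so
\begin{equation}\label{Eq:Flat}
 \|\nu*(\mu_{J'}-\mu_{M'})\|_1\le1/2\qquad\text{whenever }[M:J]\le e^r.
\end{equation}

Since $\sum_\rho\deg(\rho)\tr\rho(\nu)=|M|\nu(1)\le1/\sigma$, the claim holds when $\deg\rho\ge2/\sigma$. Suppose that $1<\deg\rho<2/\sigma$. By Lemma \ref{Lm:Line} and Frobenius reciprocity, $\rho$ is contained in a representation $\tau$ induced from a linear character of a subgroup of index at most $e^r$. Each vector $v$ of the standard basis for $\tau$ is fixed by $J'$, for some conjugate $J$ of that subgroup. With $\theta=\nu-\nu*\mu_{M'}$ we get
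\[
 \tau(\theta)v=\tau(\nu*(\mu_{J'}-\mu_{M'}))v.
\]
As $\tau$ is monomial, \eqref{Eq:Flat} shows that every column of $\tau(\theta)$ has $\ell^1$ norm at most $1/2$. This matrix is Hermitian, since $\mu_{M'}$ is central in the group algebra of $M$. So its operator norm is at most $1/2$. Finally, $\rho(\mu_{M'})=0$, whence $\rho(\nu)=\rho(\theta)$.
\end{proof}

Given homomorphisms $\chi_1,\dots,\chi_d:M\to\R/\Z$ and $0<\xi\le1$, the \emph{Bohr set} of rank $d$ and radius $\xi$ is $\B(\xi)=\{g\in M;\;\|\chi_i(g)\|\le\xi\text{ for all }i\}$. It is symmetric and contains $M'$, and $|\B(\xi)|\ge\xi^d|M|$ by averaging over cubes of side $\xi$ in $(\R/\Z)^d$.

\begin{proposition}\label{Pr:Bohr}
Let $G$ be finite, let $A\subseteq G$ have density $\alpha>0$, and put $L=\log(2/\alpha)$. Then $(AA^{-1})^2$ contains a Bohr set of rank at most $CL^4$ and radius $c\alpha^2$ in a subgroup $M$ of index at most $\exp(CL^{12})$.
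\end{proposition}
\begin{proof}
Let $k=\lceil\log_2(8/\alpha)\rceil$. Apply Lemma \ref{Lm:CS} with $B=G$, $K=2/\alpha$ and $\eta=1/(8k)$. The set $X$ has density $\sigma\ge\exp(-CL^4)$. Take $M$ and $\nu$ from Lemma \ref{Lm:Gap}.

The linear characters are handled by the argument of Chang \cite{Ch}. Let $\Sigma$ be the set of homomorphisms $\chi:M\to\R/\Z$ with $\sum_g\nu(g)\cos2\pi\chi(g)>1/2$. Let $\chi_1,\dots,\chi_d$ be a maximal subset of $\Sigma$ that satisfies no nontrivial relation with coefficients $0,\pm1$. Then each member of $\Sigma$ is a combination of the $\chi_i$ with such coefficients. By Jensen's inequality, and since $e^{y/2}\le\cosh\frac12+y\sinh\frac12$ for $|y|\le1$,
\[
 e^{d/4}\le\sum_g\nu(g)\prod_i\exp(\tfrac12\cos2\pi\chi_i(g))\le\sigma^{-1}(\cosh\tfrac12)^d\le\sigma^{-1}e^{d/8}.
\]
Hence $d\le CL^4$.

Let $g\in\B(c\alpha^2)$ with $c$ small. Then $\rho(\nu)^k(\rho(g)-1)$ has norm at most $\alpha/4$ for every irreducible representation $\rho$ of $M$. For members of $\Sigma$ this follows from $2\pi dc\alpha^2\le\alpha/4$, and for all other $\rho$ from $2^{1-k}\le\alpha/4$. Let
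\[
 \psi(g)=\sum_x\nu^{*k}(x)\phi(xg)=\langle\nu^{*k}*\mu_{\{g\}}*\mu_A,\,w\rangle.
\]
As $0\le w\le1$, we have $\|\mu_A\|_2\|w\|_2\le\alpha^{-1/2}$, and therefore $|\psi(g)-\psi(1)|\le1/4$. As $\nu^{*k}$ is supported on $X^{2k}$, we have $|\psi-\phi|\le1/4$ everywhere. Thus $\phi(g)\ge\phi(1)-3/4>0$, and $g\in(AA^{-1})^2$.
\end{proof}

\section{Approximate homomorphisms}\label{Sc:Hom}

Let $\pi$ be a homomorphism from an arbitrary group to a group $G$ of order $n$, and let $N=\ker\pi$. Let $K\ge2$ be an integer, and let $A$ be a $K$-approximate subgroup of the domain with $|A|\le Kn$ and $|\pi(A)|\ge n/K$. Since $|A^j\cap N|\,|\pi(A)|\le|A^{j+1}|\le K^j|A|$, we have
\begin{equation}\label{Eq:Fibre}
 |A^j\cap N|\le K^{j+2}.
\end{equation}

\begin{proposition}\label{Pr:Abelian}
In this situation there is a subgroup $\Gamma$ such that $\Gamma'\subseteq A^4$ and $|\Gamma\cap A^4|\ge\exp(-C\log^{72}K)n$.
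\end{proposition}

Making a finite set of errors central, as in Step 1 below, is an idea found in the work of Fujiwara and Kapovich \cite{FK}. Step 2 adapts a Fourier argument of Schoen and of Green and Ruzsa, see \cite[Section 7]{San}.

\begin{proof}
Put $L=\log K$, $b=K^6$, $\ell=\lceil200\log b\rceil$ and $k=50\ell^2$. Lemma \ref{Lm:CS} gives a symmetric set $X$ with $X^k\subseteq A^4$ and $|X|\ge\exp(-CL^6)n$. By \eqref{Eq:Fibre}, $|X^k\cap N|\le b$.

\emph{Step 1: Central errors.} Let $F_0=X^{20}\cap N$. Choose generators $z_1,z_2,\ldots\in F_0$ of $\langle F_0\rangle$, each outside the group generated by the earlier ones. The $2^j$ products $z_j^{e_j}\cdots z_1^{e_1}$ with $e_i\in\{0,1\}$ are distinct, and $2^\ell>b\ge|F_0^\ell|$. So there are fewer than $\ell$ generators. As $x$ runs over $X$, each $xz_ix^{-1}$ takes at most $b$ values. All these conjugates are therefore constant on some $X_1\subseteq X$ with $|X_1|\ge b^{-\ell}|X|$. The set $U=X_1^{-1}X_1$ centralizes $F_0$.

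We have $|\pi(X_1)|\ge|X_1|/b\ge\exp(-CL^6)n$. By Proposition \ref{Pr:Bohr}, $\pi(U^2)$ contains a Bohr set $\B=\B(\xi)$ of rank $d$ in a subgroup $M$, where
\begin{equation}\label{Eq:Parameters}
 [G:M]\le\exp(CL^{72}),\qquad d\le CL^{24},\qquad\xi\ge\exp(-CL^6).
\end{equation}
Let
\[
 W=U^2\cap\pi^{-1}(\B),\qquad\Delta=\langle W\rangle,\qquad F=W^5\cap N,\qquad Z=\langle F\rangle.
\]
Then $W\subseteq X^4$ is symmetric, $\pi(W)=\B$ and $F\subseteq F_0$. In particular, $Z$ is central in $\Delta$.

For $x\in M'$ choose $s(x)\in W$ with $\pi(s(x))=x$ and $s(1)=1$. By the definition of $F$,
\begin{equation}\label{Eq:Lift}
 W^4\cap\pi^{-1}(M')\subseteq s(M')F.
\end{equation}
The left side contains $s(x)s(y)$, $s(x)^{-1}$, $us(x)u^{-1}$ and $[u,v]$ for all $u,v\in W$. Hence $R=s(M')Z$ is a normal subgroup of $\Delta$ that contains $\Delta'$, and $R\cap N=Z$.

\emph{Step 2: Characters that are small on the errors.} As $|F^\ell|\le b<1.01^\ell$, there is $0\le j<\ell$ with $|F^{j+1}|\le1.01|F^j|$. Let $\mu$ be the uniform measure on $F^j$. On the compact group $\mathrm{Hom}(Z,\R/\Z)$, with its Haar probability measure, put
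\[
 \widehat\mu(\lambda)=\sum_z\mu(z)e^{2\pi i\lambda(z)}\in\R,\qquad\Omega=\{\lambda;\;|\widehat\mu(\lambda)|\ge1/2\}.
\]
Translation by $z\in F$ changes $\mu$ by at most $0.02$ in $\ell^1$, so $|e^{2\pi i\lambda(z)}-1|\le0.04$ for $\lambda\in\Omega$. Hence
\begin{equation}\label{Eq:Small}
 \|\lambda(z)\|\le0.01\qquad(\lambda\in\Omega,\ z\in F).
\end{equation}

Let $F^*=\{z\in Z;\;\|\lambda(z)\|\le1/6\text{ for all }\lambda\in\Omega\}$. The support of $\mu^{*\ell}$ has at most $b$ points, so $\int\widehat\mu^{2\ell}\ge1/b$. For $z\in F^*$ it follows that
\[
 \mu^{*2\ell}(z)=\int\widehat\mu(\lambda)^{2\ell}\cos2\pi\lambda(z)\,d\lambda\ge\tfrac12(1/b-4^{-\ell})-4^{-\ell}>0.
\]
Thus $F^*\subseteq F^{2\ell^2}$ and $|F^*|\le b$. We deduce that
\begin{equation}\label{Eq:Discrete}
 \text{if $z\in Z$ and $\|\lambda(z)\|\le1/(6b)$ for all $\lambda\in\Omega$, then $\lambda(z)=0$ for all $\lambda\in\Omega$.}
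\end{equation}
Indeed, $1,z,\dots,z^b$ all lie in $F^*$, so $z$ has order at most $b$.

\emph{Step 3: Extending the characters.} Fix $\lambda\in\Omega$. For $x,y\in M'$ let $\omega(x,y)\in[-0.01,0.01]$ represent $\lambda(s(xy)^{-1}s(x)s(y))$, as \eqref{Eq:Lift} and \eqref{Eq:Small} allow. By associativity, the identity
\[
 \omega(x,y)+\omega(xy,z)=\omega(y,z)+\omega(x,yz)
\]
holds modulo $1$. Its terms are so small that it holds in $\R$. Let $\zeta(x)$ be the average of $\omega(x,z)$ over $z\in M'$. Then $|\zeta|\le0.01$ and $\omega(x,y)+\zeta(xy)=\zeta(x)+\zeta(y)$. Therefore
\[
 \widetilde\lambda(s(x)z)=\zeta(x)+\lambda(z)\qquad(x\in M',\ z\in Z)
\]
defines a homomorphism $R\to\R/\Z$ that extends $\lambda$. On the set $s(M')F$ we have $\|\widetilde\lambda\|\le0.02$.

For $u\in W$, the homomorphism $g\mapsto\widetilde\lambda(ugu^{-1})-\widetilde\lambda(g)$ vanishes on $Z$, and it has norm at most $0.03$ on $s(M')$, hence on $R$. Every nontrivial subgroup of $\R/\Z$ has an element of norm at least $1/3$, so this homomorphism is zero. Thus $\widetilde\lambda$ is invariant under $\Delta$.

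Let $T=\bigcap_{\lambda\in\Omega}\ker\widetilde\lambda$. Then $T$ is normal in $\Delta$, and $R/T$ is central in $\Delta/T$. Consequently $\widetilde\lambda([u,v])$ is a homomorphism in each of $u,v\in\Delta$. If $s(x)z\in T$, then $\|\lambda(z)\|\le0.01$ for all $\lambda\in\Omega$, so $z\in F^*$. This shows that
\[
 T\subseteq WF^{2\ell^2}\subseteq X^k\subseteq A^4.
\]

\emph{Step 4: Commutators.} Let $D=\lceil3\xi^{-d}\rceil$. The translates of $\B$ by every third vertex of a geodesic in the Cayley graph of $\B$ are disjoint, so $\langle\B\rangle=\B^D$. Therefore $\Delta=W^DY$, where $Y=\Delta\cap N$. By Schreier's lemma, $Y$ is generated by $W^{2D+1}\cap N$.

Put $J=b(2D+1)$ and $V=W\cap\pi^{-1}(\B(\xi/J))$. Fix $v\in V$. We claim that $v^i\in WZ$ for $0\le i\le J$. Indeed, if $i<J$ and $v^i\in wZ$ with $w\in W$, then $wv\in W^2$ and $\pi(wv)\in\B$, so $wv\in WF$.

For $\lambda\in\Omega$ consider the homomorphism $\theta_\lambda(u)=\widetilde\lambda([u,v])$ on $\Delta$. If $u\in W$ and $i\le J$, then the claim shows that $[u,v^i]$ is a commutator of two elements of $W$. So $\|i\theta_\lambda(u)\|\le0.02$ by \eqref{Eq:Lift}. As this holds for $i=1,\dots,J$, we obtain
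\[
 \|\theta_\lambda(u)\|\le0.02/J\qquad(u\in W).
\]

Now let $y\in W^{2D+1}\cap N$. Then $[y,v]\in R\cap N=Z$, and $\|\lambda([y,v])\|=\|\theta_\lambda(y)\|\le0.02/b$ for every $\lambda\in\Omega$. By \eqref{Eq:Discrete}, $\theta_\lambda(y)=0$. So $\theta_\lambda$ vanishes on $Y$. It then has norm at most $0.02$ on all of $\Delta=W^DY$, which forces $\theta_\lambda=0$.

We have proved that $[u,v]\in T$ for all $u\in\Delta$ and $v\in V$. The group $\Gamma=\langle V\rangle$ therefore satisfies $\Gamma'\le T\subseteq A^4$. Also $V\subseteq A^4$, and $|V|\ge(\xi/J)^d|M|\ge\exp(-CL^{72})n$ by \eqref{Eq:Parameters}, since $\log J\le CL^{30}$.
\end{proof}

\begin{proposition}\label{Pr:Progression}
Let $|G|=n$, let $H$ be any group, and let $\pi_1$ be injective on each of $F_1,F_2,F_3\subseteq G\times H$. Suppose that $t(F_1,F_2,F_3)\ge\varepsilon n^2$, and put $L=\log(2/\varepsilon)$. Then there are a coset progression $P$ of rank at most $CL^6$ and an element $y$ such that $|P|\le e^{CL}n$ and $|F_1\cap yP|\ge\exp(-CL^{72})n$.
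\end{proposition}
\begin{proof}
Take $K$, $A$ and $x$ from Theorem \ref{Th:BSG}. Then $|\pi_1(A)|\ge n/K$, so Proposition \ref{Pr:Abelian} provides a subgroup $\Gamma$. Let $A_1=A^4\cap\Gamma$. The set $A^8$ is covered by $K^7$ left translates of $A$, and each of them meets $\Gamma$ inside a left translate of $A^2\cap\Gamma$. So $A_1$ and its image in $\Gamma/\Gamma'$ are $K^7$-approximate subgroups.

Apply Theorem \ref{Th:Sanders} to this image, and let $P$ be the preimage in $\Gamma$ of the resulting progression. Then $P$ has rank at most $CL^6$, it lies in $A_1^4\Gamma'\subseteq A^{20}$, and $|P|\ge\exp(-CL^7)|A_1|\ge\exp(-CL^{72})n$. Each point of $F_1\cap xA$ lies in $yP$ for $|P|$ values of $y\in xA^{21}$. As $|A^{21}|\le K^{21}n$, averaging over $y$ finishes the proof.
\end{proof}

Theorem \ref{Th:Hom} is the case $(F_1,F_2,F_3)=(S,S,S^{-1})$, where $S$ is the graph of $f$. If $f$ is a bijection, then both projections of $P$ have size at least $\exp(-CL^{72})n$. Lemma \ref{Lm:Sections} then gives the upper bound in Theorem \ref{Th:Main}.

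If $d(G,H)=\infty$, then $\kappa(G,H)\ge\log_2m(G)$ by Lemma \ref{Lm:Whole}. The second claim of Theorem \ref{Th:Sharp}(ii) follows. If $d(G,H)<\infty$ for some $H\not\cong G$ of order $n$, then the first term of the chain in Lemma \ref{Lm:Chain} that is not isomorphic to $G$ differs from $G$ by one carry. This proves the second claim of Theorem \ref{Th:Sharp}(iii).

\section{The sharp upper bound}\label{Sc:Sharp}

For measurable subsets of $\R^j\times\Z^{d-j}$, let $t(A_1,A_2,A_3)$ be the measure of the set of pairs $(x_1,x_2)\in A_1\times A_2$ with $-x_1-x_2\in A_3$. We need two classical rearrangement inequalities. Among subsets of $\Z$ with given odd sizes, $t$ is largest for intervals centred at $0$ \cite[Chapter X]{HLP}. Among subsets of $\R^d$ with given volumes, $t$ is largest for balls centred at $0$ \cite[Theorem 3.7]{LL}. Rearrangement was applied to carries in $\Z^d$ by Shao \cite{Sh}.

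\begin{lemma}\label{Lm:Box}
Let $A_1$, $A_2$, $A_3$ be subsets of the box $\{a\in\Z^d;\;|a_j|\le N_j\}$, where $d\ge1$, and let $V$ be the size of the box. Then
\[
 t(A_1,A_2,A_3)\le C\beta_d(|A_1||A_2||A_3|)^{2/3}+O_d(V^2/\min_jN_j).
\]
\end{lemma}
\begin{proof}
By \eqref{Eq:Trivial} we may assume that $d\ge3$. If three subsets of $\{-N,\dots,N\}$ are replaced by centred real intervals of the same measures, then the first rearrangement inequality shows that $t$ decreases by at most $O(N)$. Do this on all lines in the direction of the $j$th coordinate, for $j=1,\dots,d$ in turn. The $j$th step loses $O_d(V^2/N_j)$, and we end with subsets of $\R^d$. By the second inequality we may replace them by balls, of radii $R_1$, $R_2$, $R_3$.

Let $\sigma_d$ be the area of the unit sphere in $\R^d$. Let $a(r_1,r_2,r_3)$ be twice the area of a triangle with sides $r_1$, $r_2$, $r_3$. Then $a^3/(r_1r_2r_3)^2$ is the product of the sines of its angles, so $a\le(\sqrt3/2)(r_1r_2r_3)^{2/3}$. Using polar coordinates and the law of cosines, and integrating over triangles with $r_i\le R_i$, we find
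\[
 t=\sigma_d\sigma_{d-1}\int a^{d-3}r_1r_2r_3\,dr_1dr_2dr_3
 \le\sigma_d\sigma_{d-1}\Bigl(\frac{\sqrt3}2\Bigr)^{d-3}\Bigl(\frac3{2d}\Bigr)^3(R_1R_2R_3)^{2d/3}.
\]
The result follows from $|A_i|=\sigma_dR_i^d/d$ and $\sigma_{d-1}\le C\sqrt d\,\sigma_d$.
\end{proof}

The upper bound in Theorem \ref{Th:Sharp}(i) is a consequence of the next proposition. It is uniform in $d$ because $\beta_d\to0$.

\begin{proposition}\label{Pr:Sharp}
Fix $\varepsilon>0$ and $d\ge1$. Suppose that there is a sequence of pairs $G$, $H$ with $|G|=|H|$, $m(G)\to\infty$, $d(G,H)\ge d$ and $\agr(G,H)\ge\varepsilon$. Then $\varepsilon\le C\beta_d$.
\end{proposition}

We prove this in the rest of the section. The symbols $O$, $o$, $\gg$ and the word ``bounded'' refer to the sequence, and we pass to subsequences freely.

Let $S$ be the graph of an optimal bijection. Choose nonempty $F_1,F_2\subseteq S$ and $F_3\subseteq S^{-1}$ that maximize $t_0/\Pi^{3/5}$, where $t_0=t(F_1,F_2,F_3)$ and $\Pi=|F_1||F_2||F_3|$. Then $t_0\ge\varepsilon n^{1/5}\Pi^{3/5}$. Combining this with $\Pi\le n^3$, and then with \eqref{Eq:Trivial}, we get
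\begin{equation}\label{Eq:Ratio}
 t_0\ge\varepsilon\Pi^{2/3},\qquad\Pi\ge\varepsilon^{15}n^3.
\end{equation}
By maximality, subsets $X_i\subseteq F_i$ of relative densities $a_i$ satisfy
\begin{equation}\label{Eq:Maximal}
 t(X_1,X_2,X_3)\le(a_1a_2a_3)^{3/5}t_0.
\end{equation}

Take $P$ from Proposition \ref{Pr:Progression}, let $T$ be its finite subgroup, and let $\Gamma=\langle P\rangle$. The set $P$ is symmetric and normalized by $\Gamma$. Each fixed power of $P$ is covered by boundedly many translates $\gamma P=P\gamma$ with $\gamma\in\Gamma$. Since $|P|=O(n)$ and $|\pi_i(P)|\gg n$, we have $|P^4\cap\ker\pi_i|=O(1)$ as in \eqref{Eq:Fibre}. By Lemmas \ref{Lm:Sections} and \ref{Lm:Whole}, we may assume that $\pi_2(\Gamma)=H$.

Call $F_i$ \emph{left tight} if for every fixed $\eta>0$ all but $\eta n$ of its points lie in boundedly many left translates of $P$. Define \emph{right tight} in the same way.

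\begin{lemma}\label{Lm:Tight}
If some left translate of $P$ contains $\gg n$ points of $F_1$, then, along a subsequence, $F_1$ is left tight and $F_2$ is right tight. The same holds after a cyclic permutation of the indices.
\end{lemma}
\begin{proof}
For rational $\theta>0$ let
\[
 X_\theta=\{x\in F_1;\;|xP^2\cap F_1|\ge\theta n\},\qquad Y_\theta=\{y\in F_2;\;|P^2y\cap F_2|\ge\theta n\}.
\]
Along a subsequence, the relative densities of these sets converge for every $\theta$. As $\theta\to0$, the limits increase to some numbers $a$ and $b$. By hypothesis, $a>0$.

A maximal disjoint family of sets $xP^2$ with $x\in X_\theta$ has at most $1/\theta$ members. So $X_\theta$ is covered by $O(1/\theta)$ left translates of $P$, and similarly $Y_\theta$ by $O(1/\theta)$ right translates. It remains to show that $a=b=1$.

Any right translate of $P$ contains fewer than $\theta'n$ points of $F_2\setminus Y_{\theta'}$. If $x_1x_2x_3=1$, where $x_3$ is fixed and $x_1$ lies in a given left translate of $P$, then $x_2$ lies in a given right translate. Hence $t(X_\theta,F_2\setminus Y_{\theta'},F_3)=O(\theta'/\theta)n^2$, and so
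\[
 t(X_\theta,F_2\setminus Y_\theta,F_3)\le O(\theta)n^2+n\,|Y_{\theta^2}\setminus Y_\theta|.
\]
After division by $n^2$, this tends to $0$ if we first pass to the limit along the sequence and then let $\theta\to0$. The same is true of $t(F_1\setminus X_\theta,Y_\theta,F_3)$. Applying \eqref{Eq:Maximal} to the other two terms of $t_0$, we obtain
\[
 1\le(ab)^{3/5}+((1-a)(1-b))^{3/5}.
\]
But $(ab)^{1/2}+((1-a)(1-b))^{1/2}\le1$ by the Cauchy--Schwarz inequality. So one of the two products equals $1$. Since $a>0$, we have $a=b=1$.
\end{proof}

By Lemma \ref{Lm:Tight}, there are $x$, $y$ with $t(F_1\cap xP,F_2\cap Py,F_3)\gg n^2$. Replace $(F_1,F_2,F_3)$ by $(x^{-1}F_1,F_2y^{-1},yF_3x)$. This preserves \eqref{Eq:Ratio}, \eqref{Eq:Maximal} and the injectivity of both projections on each set. Now every $F_i$ has $\gg n$ points in $P^2$. Three applications of Lemma \ref{Lm:Tight} show that every $F_i$ is both left and right tight.

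Fix $\eta>0$. After deleting at most $\eta n$ points from $F_i$, we obtain a set $F_i^0$ covered by boundedly many sets $xP\cap Py$, each of size $\gg n$. From now on the implied constants may depend on $\eta$.

\begin{lemma}\label{Lm:Commute}
Eventually $F_1^0$, $F_2^0$, $F_3^0$ lie in $\widehat\Gamma=(Z(G)\times1)\Gamma$. The group $\widehat\Gamma/T$ is abelian.
\end{lemma}
\begin{proof}
Let $g\in xP\cap Py$, where $|xP\cap Py|\gg n$. This set lies in $gP^2\cap P^2g$, so $gug^{-1}\in P^2$ for $\gg n$ elements $u\in P^2$. Write $g=(h,1)\gamma$ with $\gamma\in\Gamma$. As $\gamma$ normalizes $P$, the element $(h,1)$ has the same property as $g$. For each of the corresponding $u$, the commutator $(h,1)u(h,1)^{-1}u^{-1}$ lies in the bounded set $P^4\cap\ker\pi_2$, while $\pi_1(u)$ takes $\gg n$ values. So $C_G(h)$ has bounded index. Since $m(G)\to\infty$, eventually $h\in Z(G)$. The last claim holds because $\widehat\Gamma'=\Gamma'\le T$.
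\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Sharp}]
By Lemma \ref{Lm:Commute}, the three sets $F_i^0$ lie in one coset progression of bounded rank and size $O(n)$, obtained by adjoining boundedly many generators from $\widehat\Gamma$ to $P^2$. Call a coset progression \emph{$3$-proper} if its cosets $\gamma^aT$ are distinct for $|a_j|\le3N_j$. Tao and Vu \cite{TV} showed that a coset progression in an abelian group lies in a $3$-proper one of no larger rank, whose size is larger by a factor depending only on the rank. We apply this in $\widehat\Gamma/T$. Thus the $F_i^0$ lie in a $3$-proper coset progression of size $O(n)$, given by a finite group $T_0$, generators $\gamma_1,\dots,\gamma_D$ and lengths $N_1,\dots,N_D$.

We may assume that $D$ is constant, that $N_1,\dots,N_r\to\infty$, and that the other lengths are constant. The progression formed by $T_0$ and the first $r$ generators has size $O(n)$. If $\eta$ is small, one of its translates contains $\gg n$ points of $F_1$. By Lemmas \ref{Lm:Sections} and \ref{Lm:Whole}, $G$ and $H$ eventually differ by $r$ carries. Hence $r\ge d$.

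For an integer $k\ge0$ and $v\in\Z^{D-r}$, let $A_i(k,v)$ consist of those $u\in\Z^r$ for which $(u,v)$ lies in the box of the progression and
\[
 2^{-k-1}|T_0|<|F_i^0\cap\gamma^{(u,v)}T_0|\le2^{-k}|T_0|.
\]
Put $w_i(k,v)=2^{-k}|T_0|\,|A_i(k,v)|$ and $w_i(k)=\sum_vw_i(k,v)$, so that $\sum_kw_i(k)\le2|F_i|$. By properness, three cosets can contain a solution only if their exponents add up to $0$. By \eqref{Eq:Trivial}, cosets at levels $k_1$, $k_2$, $k_3$ contain at most $|T_0|^22^{-2\bar k-\Delta}$ solutions, where $\bar k$ is the mean of the $k_i$ and $\Delta=\bar k-\min_ik_i$. Lemma \ref{Lm:Box} now gives
\[
 t(F_1^0,F_2^0,F_3^0)\le C\beta_r\sum_{k_1,k_2,k_3}2^{-\Delta}\sum_{v_1+v_2+v_3=0}\ \prod_iw_i(k_i,v_i)^{2/3}+o(n^2).
\]
The error terms add up to $o(n^2)$ because $\sum2^{-2\bar k}$ converges and there are boundedly many $v_i$.

By Young's convolution inequality, the inner sum is at most $\prod_iw_i(k_i)^{2/3}$. For fixed differences $k_2-k_1$ and $k_3-k_1$, H\"older's inequality gives
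\[
 \sum_{k_1}\prod_iw_i(k_i)^{2/3}\le\Bigl(\sum_{k_1}\prod_iw_i(k_i)^{1/3}\Bigr)^2\le4\Pi^{2/3}.
\]
The sum of $2^{-\Delta}$ over all pairs of differences is an absolute constant, and $\beta_r\le\beta_d$. Therefore
\[
 t_0\le C\beta_d\Pi^{2/3}+3\eta n^2+o(n^2).
\]
As $\eta$ is arbitrarily small, \eqref{Eq:Ratio} yields $\varepsilon\le C\beta_d$.
\end{proof}

\section{Simple groups}\label{Sc:Simple}

Let $G$ be a nonabelian simple group of order $n$, and let $D$ be the least degree of a nontrivial complex representation of $G$. Lemma \ref{Lm:Class} gives a proper centralizer of index at most $D^C$, so $m(G)\le D^C$. The upper bound in Theorem \ref{Th:Simple} thus follows from the next proposition. We use the observation of Nikolov and Pyber \cite{NP}, based on work of Gowers, that $B^3=G$ whenever $B\subseteq G$ and $|B|>n/D^{1/3}$.

\begin{proposition}
If $|H|=n$, $H\not\cong G$ and $\agr(G,H)=\varepsilon$, then $D\le(2/\varepsilon)^C$.
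\end{proposition}
\begin{proof}
Apply Theorem \ref{Th:BSG} to the graph of an optimal bijection. Then \eqref{Eq:Fibre} holds for the kernels of both projections. Suppose that $D>K^{111}$. Call a subgroup $\Gamma\le G\times H$ \emph{full} if $\pi_1(\Gamma\cap A^6)=G$. The group $G\times H$ is full.

Let $F=A^{18}\cap\ker\pi_1$. We claim that if $\Gamma$ is full and $z\in F$, then $C_\Gamma(z)$ is full. Choose $n$ elements $x\in\Gamma\cap A^6$ with distinct images in $G$. They lie in $K^5$ left translates of $A$, and $xzx^{-1}$ takes at most $K^{32}$ values. So at least $n/K^{37}$ of them share both the translate and the value. For any two of these, $x^{-1}y\in A^2\cap C_\Gamma(z)$. Hence $|\pi_1(A^2\cap C_\Gamma(z))|\ge n/K^{37}>n/D^{1/3}$, and the claim follows.

The claim can be repeated without any loss, so the centralizer of $F$ is full. Let $W$ be its intersection with $A^6$, and let $\Gamma=\langle W\rangle$. By Schreier's lemma, $Z=\Gamma\cap\ker\pi_1$ is generated by $W^3\cap\ker\pi_1\subseteq F$. Thus $Z$ is central in $\Gamma$, and $\Gamma/Z\cong G$.

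The group $\pi_2(\Gamma)/\pi_2(Z)$ is a quotient of $G$. It is not isomorphic to $G$, since $|H|=n$ and $H\not\cong G$. So it is trivial, and $\pi_2(\Gamma)$ is abelian. All commutators of elements of $W$ then lie in $A^{24}\cap\ker\pi_2$. It follows that $G$ has at most $K^{26}$ commutators, so its conjugacy classes have size at most $K^{26}$. The action on a nontrivial class gives $D\le K^{26}$, a contradiction.
\end{proof}

\section{Constructions}\label{Sc:Constructions}

All upper bounds on agreement are now proved. We turn to the bijections that give the lower bounds.

\subsection{Sections and carries}

Let $X=G_0/G_1$ and $Y=H_0/H_1$ be sections of order at least $n/q$ that satisfy \eqref{Eq:Carries}. Let $\Lambda_i$ be the image of $Z_i$ in $E/T=\Z^d$. The indices of $\Lambda_1$ and $\Lambda_2$ are $|X|/|T|$ and $|Y|/|T|$; let $v$ be the smaller one. Call $P\subseteq\Z^d$ \emph{admissible} if no two of its points are congruent modulo $\Lambda_1$ or modulo $\Lambda_2$. Let $s(P)$ be the number of pairs $(x,y)\in P\times P$ with $x+y\in P$.

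\begin{lemma}\label{Lm:Admissible}
If $P$ is admissible, then $\agr(G,H)\ge s(P)/(q^4v^2)$.
\end{lemma}
\begin{proof}
The preimage $\widetilde P\subseteq E$ maps injectively to both $X$ and $Y$. For each $a\in\widetilde P$, lift its two images to $g_a\in G_0$ and $h_a\in H_0$, uniformly and independently at random. Extend $g_a\mapsto h_a$ to a bijection $G\to H$.

There are $|T|^2s(P)$ pairs $a,b\in\widetilde P$ with $ab\in\widetilde P$. For each of them, the probability that $g_ag_b=g_{ab}$ and $h_ah_b=h_{ab}$ is $1/(|G_1||H_1|)\ge q^{-2}$. This is clear if $ab\notin\{a,b\}$. Otherwise the event says that the two lifts of $1$ are trivial, and it has the same probability. It remains to note that $|T|\ge n/(qv)$.
\end{proof}

If $d=0$, then $v=1$ and the agreement is at least $q^{-4}$. If $d=1$, take the balanced digits $P=(-v/2,v/2]\cap\Z$ as in \cite{Dr3,DSS}. Then $s(P)=v^2-\lfloor v^2/4\rfloor$, and the agreement is at least $3/(4q^4)$. With $q=1$, this completes the proof of Theorem \ref{Th:Sharp}(ii) and (iii).

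Let $d\ge2$. The stabilizer $\Delta$ of both $\Lambda_1$ and $\Lambda_2$ has finite index in $\mathrm{SL}_d(\Z)$. Choose $g$ from the invariant probability measure on $\mathrm{SL}_d(\R)/\Delta$. Each of $g\Z^d$, $g\Lambda_1$, $g\Lambda_2$ is then a Haar random lattice of its covolume. For such a lattice $\Lambda$ and an integrable function $\omega\ge0$, Siegel's theorem \cite{Si} says that the mean of $\sum_{0\ne u\in\Lambda}\omega(u)$ is $\int\omega$ divided by the covolume.

In particular, some ellipsoid $B$ of volume $v/4$ centred at $0$ contains no nonzero point of $\Lambda_1\cup\Lambda_2$. The set $P=\frac12B\cap\Z^d$ is admissible. Some translate of $\frac18B$ contains at least $8^{-d}v/4$ integer points, and hence so does $\frac14B$. Thus $s(P)\ge64^{-d}v^2/16\ge2^{-10d}v^2$.

For every $d$ we have obtained $\agr(G,H)\ge2^{-10d}q^{-4}$. This completes the proof of Theorem \ref{Th:Main}.

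\subsection{The sharp lower bound}

We prove the lower bound in Theorem \ref{Th:Sharp}(i). It is trivial when $c\beta_d\le\eta$, and the case $d=1$ is settled, so we may fix $d\ge2$. Now $X=G$, $Y=H$, and both lattices have index $v$. As $G\not\cong H$ we have $v>1$, so $v\ge m(G)\to\infty$.

Let $B$ be the ball of volume $1/24$ centred at $0$, and let $\tau=t(B,B,B)$. If $x,y\in B$ make an angle of at least $2\pi/3$, then $x+y\in B$. With $\sigma_d$ as in the proof of Lemma \ref{Lm:Box}, this gives
\[
 24^2\tau\ge\frac{\sigma_{d-1}}{\sigma_d}\int_0^{\pi/3}\sin^{d-2}\theta\,d\theta\ge\frac{\sigma_{d-1}}{\sigma_d}\cdot\frac{(\sqrt3/2)^{d-1}}{d-1}\ge c\beta_d.
\]

Let $\Lambda_i^*=v^{-1/d}g\Lambda_i$, a random lattice of covolume $1$. Obtain $B_0$ from $B$ by deleting all the balls $B+u$ with $0\ne u\in\Lambda_1^*\cup\Lambda_2^*$. Then
\[
 \tau-t(B_0,B_0,B_0)\le3\sum_ut(B\cap(B+u),B,B).
\]
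By Siegel's theorem, the right side has mean at most $6\tau/24$. So $t(B_0,B_0,B_0)\ge\tau/2$ with probability at least $1/2$. Fix a compact set of measure greater than $5/6$ in the space of lattices of covolume $1$. We can choose $g$ so that, in addition, $g\Z^d$, $\Lambda_1^*$ and $\Lambda_2^*$ all belong to this set.

The set $P=\{x\in\Z^d;\;v^{-1/d}gx\in B_0\}$ is admissible. The region $B_0=-B_0$ is cut out by $O_d(1)$ spheres, and the lattice $v^{-1/d}g\Z^d$ has a fundamental cell of diameter $O_d(v^{-1/d})$. Comparing Riemann sums with the integral, we get $s(P)\ge(\tau/2-o(1))v^2$. By Lemma \ref{Lm:Admissible}, $\agr(G,H)\ge c\beta_d-o(1)$. Theorem \ref{Th:Sharp} is proved.

\subsection{Other constructions}\label{Ss:Examples}

\emph{Construction 1.} Let $G$ be nonabelian simple, and let $M$ be a subgroup of index $m=m(G)$ with right transversal $t_0=1,t_1,\dots,t_{m-1}$. The bijection $xt_i\mapsto(x,i)$ onto $M\times C_m\not\cong G$ makes all rows indexed by $M$ agree. This completes the proof of Theorem \ref{Th:Simple}.

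\emph{Construction 2.} Wreath products are a familiar obstacle to polynomial bounds for approximate groups (compare \cite{EMPS}), and they are an obstacle here as well. Let $d\ge2$, let $p>d!$ be prime, and let $G=C_{p^2}\wr S_d$ and $H=(C_p\times C_p)\wr S_d$. Using balanced digits in each coordinate, we get $\agr(G,H)\ge(3/4)^d$.

A subgroup of $G$ of index less than $d!$ contains the base group and has a nontrivial image in $S_d$. Hence every section $X$ of $G$ of order greater than $n/d!$ has an element of order $p^2$ in $X'$. No section of $H$ has such an element, so $\kappa(G,H)\ge\log_2d!$. Thus $\kappa$ is not $O(\log(2/\varepsilon))$.

\emph{Construction 3.} Let $s=2^d+1$ and $G=(\Z/s\Z)^{2d}$. Let $H$ be the Heisenberg group on $\Z^d\times\Z^d\times\Z$, with
\[
 (x,y,z)(x',y',z')=(x+x',y+y',z+z'+x\cdot y').
\]
Put $f(x,y)=(x,y,0)$, using least absolute residues. The homomorphism equation holds if all coordinates are less than $s/4$ in absolute value and $x\cdot y'=0$. For each $x$, the pigeonhole principle gives at least $(s/8)^d/(ds^2)$ such vectors $y'$. So the equation holds with probability $\varepsilon\ge e^{-Cd}$.

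Since $H$ is torsion-free, a coset progression in $G\times H$ projects to a commuting subset of $H$. Its image in $\Z^{2d}$ is isotropic for the standard symplectic form, so it spans a subspace of dimension at most $d$. Any translate of the progression therefore contains at most $s^d\le2^{-d^2}n$ points of the graph. The exponent in Theorem \ref{Th:Hom} must thus be at least $2$.

\begin{remark}
The proofs of the upper bounds on agreement apply without change to the triple $(S_1,S_2,S_3^{-1})$, where $S_1$, $S_2$, $S_3$ are the graphs of three different bijections. Theorems \ref{Th:Main}, \ref{Th:Sharp} and \ref{Th:Simple} therefore remain true when the tables are compared as Latin squares, with rows, columns and symbols relabelled independently.
\end{remark}

\end{document}
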